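\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{\bf A short existence proof for a critical fourth order equation\\ on domains with nontrivial homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Ebobisse and Ould Ahmedou that the critical biharmonic equation with Navier conditions has a positive solution on every smooth bounded domain with nontrivial $\Z_2$-homology. Written in terms of densities, the dual energy is subadditive and is decreased by an explicit map. This removes the gradient flow, the parametrization by bubbles and the expansion of their interactions. The topological step reduces to two identities for an explicit chain.

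\medskip
\noindent Mathematics Subject Classification: 35J40, 35J61, 35B33, 58E05.
\end{abstract}

\section{Introduction}

Let $\Om\subset\R^n$, $n\ge5$, be a bounded connected open set with smooth boundary. This paper concerns the problem
$$
\begin{cases}
\Delta^2u=u^{\frac{n+4}{n-4}},\quad u>0&\text{in }\Om,\\
u=\Delta u=0&\text{on }\partial\Om.
\end{cases}\leqno(P)
$$
The equation is the flat model for the conformal equations attached to the Paneitz operator. Its exponent is critical, so the Palais--Smale condition fails and solvability depends on $\Om$. Starshaped domains carry no solution \cite{Mi,VdV}. In the opposite direction, Ebobisse and Ould Ahmedou \cite{EO} obtained the following counterpart of the theorem of Bahri and Coron \cite{BC} for the Laplacian.

\begin{thm}\label{main}
Suppose that $H_k(\Om;\Z_2)\ne0$ for some $k\ge1$. Then $(P)$ has a classical solution.
\end{thm}

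The proof in \cite{EO} transposes that of \cite{BC}. It uses a gradient flow, the optimal representation of a function by a sum of projected bubbles, and an asymptotic expansion of the energy of such sums. It then uses Thom's realization theorem and equivariant tubular neighborhoods of diagonals, and quotes the final topological induction from \cite{BC}. Recent applications of the method to related equations \cite{AC,MN,RRY} also rest on barycenter spaces and estimates for pairs of interacting bubbles.

Our aim is to prove Theorem \ref{main} without these tools. We keep the strategy of Bahri and Coron. If there is no solution, a cap product followed by a boundary map links a class made of $p$ bubbles to one made of $p-1$ bubbles, so that none of these classes vanishes. But for large $p$ the attraction of the bubbles, of order $p^2$, beats their total excess energy, of order $p$, and the class does vanish. Three changes make this short.

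\begin{itemize}
\item The unknown is the density $\s=u^{2n/(n-4)}$, and the functional is the dual one. It is subadditive in $\s$ by the Cauchy--Schwarz inequality, which takes the place of the expansion. It decreases under the Picard map of $(P)$, which takes the place of the flow.
\item About noncompact sequences we need only that the densities converge weakly to a sum of $p$ Dirac masses. Scales and optimal parameters do not enter the topological argument.
\item The class with $p$ bubbles is written down as a chain, starting from any simplicial cycle. Its two required properties are checked by counting, with no special treatment of colliding points.
\end{itemize}

Several ingredients are classical. Duality goes back to Clarke and Ekeland, and was used for critical exponents in \cite{AS}. The Picard map is a form of the nonlinear power method \cite{Bo}. Our compactness statement is a weak form of Struwe's decomposition \cite{St} (see \cite{GGS} for $\Delta^2$); we prove it using devices from \cite{BL,He}. The chains of Section \ref{top} are Cartan's divided powers \cite{Ca}, and the relation between barycenter spaces and symmetric products is studied in \cite{KK}. Beyond textbook analysis and topology, the only result we quote is the classification of solutions on $\R^n$, which \cite{EO} also uses.

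Section \ref{prel} sets up the functional and the deformation. Section \ref{est} bounds the energy of a sum of bubbles, and Section \ref{top} proves Theorem \ref{main}. The Appendix contains the lemmas on Green's functions and compactness.

\section{Notation and Preliminaries}\label{prel}

Put
$$
q=\frac{2n}{n-4},\qquad r=\frac{2n}{n+4},\qquad \theta=\frac1r=1-\frac1q .
$$
Thus $1<r<2$ and $2\theta=1+4/n>1$. For a domain $D\subset\R^n$, let $g_D$ be the Dirichlet Green's function of $-\Delta$, extended by zero, and let
$$
G_D(x,y)=\kappa\int g_D(x,z)\,g_D(z,y)\,dz ,
$$
where $\kappa>0$ is fixed below. We use the same letter for a kernel and its integral operator, and write $G=G_\Om$. The operator $G$ is positive semidefinite, being $\kappa$ times the square of a symmetric operator. Also
$$
0\le G_D(x,y)\le G_{\R^n}(x,y)=\Gamma(x-y),
$$
where $\Gamma$ is a positive multiple of $|x|^{4-n}$. The Hardy--Littlewood--Sobolev inequality (HLS) states that convolution with $|x|^{\alpha-n}$ is bounded from $L^s$ to $L^t$ if $1<s<t<\infty$ and $1/s-1/t=\alpha/n$. Hence $G_D:L^r\to L^q$ is bounded, uniformly in $D$.

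We use the following classification (\cite{CLO}; see also \cite{Li,Lin}): \emph{the positive solutions $U\in L^q(\R^n)$ of $U=\Gamma*U^{q-1}$ are exactly the functions whose $q$-th power is}
$$
\beta_{a,\la}(x)=c_n\Bigl(\frac{\la}{1+\la^2|x-a|^2}\Bigr)^n,\qquad a\in\R^n,\ \la>0 .
$$
Changing $\kappa$ multiplies these solutions by a constant. We choose $\kappa$ so that $\int\beta_{a,\la}=1$.

Let $X=\{\s\in L^1(\Om):\s\ge0\}$, with the $L^1$ topology. For $\s\in X$ and a kernel $A$ set
$$
Q_A(\s)=\iint A(x,y)\,\s(x)^\theta\s(y)^\theta\,dx\,dy,
$$
$$
J(\s)=\frac{n+4}4\int\s-\frac n4\,Q_G(\s),\qquad T\s=(G\s^\theta)^q .
$$
By HLS, $J:X\to\R$ and $T:X\to X$ are continuous. A nonzero fixed point of $T$ gives a solution of $(P)$, by Lemma \ref{limit}. Since $Q_G(\s)\le C(\int\s)^{2\theta}$, there is $m_0\in(0,1)$ such that
\begin{equation}\label{pass}
J(\s)\ge\int\s\qquad\text{whenever }\int\s\le m_0 .
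\end{equation}

\begin{lem}\label{descent}
For $\s\in X$ and $0\le s\le1$,
$$
J\bigl((1-s)\s+sT\s\bigr)\le J(\s)-s\,\frac{n-4}{4}\,\bigl\|\sqrt\s-\sqrt{T\s}\bigr\|_2^2 .
$$
\end{lem}

\begin{proof}
Let $u=G\s^\theta=(T\s)^{1-\theta}$ and $\s_s=(1-s)\s+sT\s$. The semidefiniteness of $G$ and the concavity of $t^\theta$ give
$$
Q_G(\s_s)\ge2\int u\,\s_s^\theta-Q_G(\s)\ge Q_G(\s)+2s\int\bigl(T\s-u\,\s^\theta\bigr).
$$
Therefore
$$
J(\s_s)\le J(\s)-\frac{ns}2\int\bigl(\theta\s+(1-\theta)T\s-\s^\theta(T\s)^{1-\theta}\bigr).
$$
To conclude, note that for $a,b\ge0$ the arithmetic--geometric mean inequality gives
$$
\theta a+(1-\theta)b-(1-\theta)(\sqrt a-\sqrt b)^2=(2\theta-1)a+2(1-\theta)\sqrt{ab}\ge a^\theta b^{1-\theta}.\qedhere
$$
\end{proof}

Let $\mathcal M\supset X$ be the cone of finite nonnegative measures on $\overline\Om$. Weak convergence in $\mathcal M$ is metrized by the norm
$\|\mu\|_*=\sup\{\int\varphi\,d\mu:|\varphi|\le1,\ \operatorname{Lip}\varphi\le1\}$.
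With $\delta_a$ the Dirac mass at $a$, let
$$
S_p=\{\delta_{a_1}+\dots+\delta_{a_p}:a_i\in\overline\Om\}\subset\mathcal M,\qquad S_0=\{0\}.
$$
The points $a_i$ need not be distinct.

\begin{pro}\label{ps}
Assume that $(P)$ has no solution. Let $\s_j\in X$ satisfy $J(\s_j)\to p\in\R$ and $J(\s_j)-J(T\s_j)\to0$. Then $p$ is a nonnegative integer, and a subsequence of $(\s_j)$ converges in $\mathcal M$ to a point of $S_p$.
\end{pro}

\begin{proof}
Let $m_j=\int\s_j$. By Lemma \ref{descent}, $\|\sqrt{\s_j}-\sqrt{T\s_j}\|_2\to0$, so
$$
\|\s_j^{1/q}-G\s_j^\theta\|_q^q\le\|\s_j-T\s_j\|_1=o(1+m_j).
$$
H\"older's inequality gives $Q_G(\s_j)=m_j+o(1+m_j)$, that is, $J(\s_j)=m_j+o(1+m_j)$. Hence $m_j\to p$, and
\begin{equation}\label{almost}
(\s_j)\text{ is bounded in }X,\qquad \s_j^{1/q}-G\s_j^\theta\to0\text{ in }L^q(\Om).
\end{equation}
By Lemma \ref{extract}, a sequence satisfying \eqref{almost} whose mass has a positive limit splits, along a subsequence, into another sequence satisfying \eqref{almost} and a part converging to a Dirac mass. Each splitting lowers the limit mass by $1$. So after finitely many splittings the remaining mass tends to zero.
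\end{proof}

For $0<\e\le m_0$ and integers $p\ge-1$ define the open sets
$$
W_p=\{\s\in X:J(\s)<p+\e\},\qquad U_p=\{\s\in W_p:J(T\s)<p\}.
$$
Since $J\circ T\le J$, we have $W_{p-1}\subset U_p\subset W_p$.

\begin{lem}\label{defor}
Assume that $(P)$ has no solution, and let $p\ge1$.
\begin{itemize}
\item[(i)] A singular cycle of $W_{p-1}$ that bounds in $U_p$ also bounds in $W_{p-1}$.
\item[(ii)] Given a neighborhood $N_p$ of $S_p$ in $\mathcal M$, we have $W_p\subset U_p\cup N_p$ for all small $\e$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let the cycle $b$ bound a chain with compact support $A\subset U_p$. Then $m=\max_AJ\circ T<p$. The interval $[p-1+\e,m]$ contains no integer. By Proposition \ref{ps}, $J-J\circ T$ has a positive lower bound on $\{p-1+\e\le J\le m\}$. Thus $T^i(A)\subset W_{p-1}$ for some $i$, and $T^i_\#b$ bounds in $W_{p-1}$. By Lemma \ref{descent}, $T:W_{p-1}\to W_{p-1}$ is homotopic to the identity, so $b$ bounds there too.

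(ii) On $W_p\setminus U_p$ we have $p\le J\circ T\le J<p+\e$. Argue by contradiction with $\e\to0$ and apply Proposition \ref{ps}.
\end{proof}

\section{Estimates of the functional near its potential critical points at infinity}\label{est}

Fix a compact set $K\subset\Om$, and $d>0$ such that $K'=\{x:\dist(x,K)\le d\}\subset\Om$. The function
$$
h(t)=\frac{n+4}4\,t-\frac n4\,t^{2\theta},\qquad t\ge0,
$$
vanishes at $0$ and attains its maximum, equal to $1$, only at $t=1$. Fix $\tau>1$ with $h(\tau)\le-1$. For $a\in K$ and $\la$ large let $\rho_a=\beta_{a,\la}\mathbf 1_{B(a,d)}$. It depends continuously on $a$ in $X$. We estimate $J$ on the sums
\begin{equation}\label{sum}
\s=\sum_{i=1}^pt_i\rho_{a_i},\qquad a_i\in K,\quad 0\le t_i\le\tau .
\end{equation}
In this section the constants $c,C>0$ are independent of $p$, $\la$, $a_i$ and $t_i$.

\begin{pro}\label{energy}
There is an integer $p_0\ge1$ with the following property. Given $\e,\eta>0$, if $\la$ is large enough, then every sum \eqref{sum} with $1\le p\le p_0$ satisfies:
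\begin{itemize}
\item[(i)] $J(\s)<\sum_ih(t_i)+\e$;
\item[(ii)] if $J(\s)\ge p$, then $\|\s-\sum_i\delta_{a_i}\|_*<\eta$;
\item[(iii)] if $p=p_0$, then $J(\s)<p$.
\end{itemize}
\end{pro}

\begin{proof}
By Lemma \ref{green} there is $c_0>0$ such that $G'=G-c_0$ satisfies
$$
G'\ge0\quad\text{and}\quad G'(x,y)\ge\Gamma(x-y)-C\qquad\text{on }K'\times K'.
$$
Since $\Gamma*\beta_{a,\la}^\theta=\beta_{a,\la}^{1-\theta}$, we have
$$
Q_\Gamma(\rho_a)\ge1-2\int_{|x-a|>d}\beta_{a,\la}\ge1-C\la^{-n}.
$$
By scaling, $\int\rho_a^\theta\le C\la^{(4-n)/2}$. Therefore
\begin{equation}\label{one}
Q_{G'}(\rho_a)\ge1-C\la^{4-n}.
\end{equation}

Put $s_i(x,y)=t_i\sqrt{\rho_{a_i}(x)\rho_{a_i}(y)}$. By the Cauchy--Schwarz inequality and $2\theta>1$,
\begin{equation}\label{cs}
e(x,y):=\s(x)^\theta\s(y)^\theta-\sum_is_i^{2\theta}\ \ge\ \Bigl(\sum_is_i\Bigr)^{2\theta}-\sum_is_i^{2\theta}\ \ge\ 0 .
\end{equation}
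Now $Q_G(\s)=\sum_it_i^{2\theta}Q_{G'}(\rho_{a_i})+\iint G'e+c_0(\int\s^\theta)^2$. With \eqref{one} and $\int\rho_a\le1$, this gives
\begin{equation}\label{key}
J(\s)\le\sum_ih(t_i)+Cp\la^{4-n}-\frac n4\iint G'e-\frac{nc_0}4\Bigl(\int\s^\theta\Bigr)^2 .
\end{equation}
The last two terms are nonpositive, so (i) holds for any choice of $p_0$. Moreover, for bounded $p$, the condition $J(\s)\ge p$ forces all the $t_i$ to tend to $1$ uniformly as $\la\to\infty$. Since $\|\rho_a-\delta_a\|_*\to0$ uniformly in $a$, we get (ii).

To prove (iii), fix $p$ and suppose that $J(\s)\ge p$ with $\la$ large. Then all $t_i\ge1/2$, so $t_i\rho_{a_i}\ge c\la^n$ on $B(a_i,3/\la)$. Let $B_i=B(a_i,1/\la)$.

Suppose first that two of these balls meet, say $B_1$ and $B_2$. On $B_1\times B_1$ we have $s_1,s_2\ge c\la^n$ and $G'\ge c\la^{n-4}$. The middle expression in \eqref{cs} is nondecreasing in each $s_i$, so
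$$
e\ge(2^{2\theta}-2)\min(s_1,s_2)^{2\theta}\ge c\la^{n+4}\qquad\text{on }B_1\times B_1.
$$
Thus $\iint G'e\ge c$, and \eqref{key} gives $J(\s)<p$ for large $\la$, a contradiction.

So the $B_i$ are disjoint. Then $\int\s^\theta\ge cp\la^{(4-n)/2}$, and \eqref{key} gives
$$
J(\s)\le p+(Cp-cp^2)\la^{4-n}.
$$
This is again a contradiction if $p>C/c$. Any such integer serves as $p_0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{top}

All coefficients are in $\Z_2$. Chains are normalized, meaning that degenerate simplices count as zero and cochains vanish on them. The cap product of a $k$-cochain with a simplex is the value of the cochain on the front $k$-face, times the complementary back face.

The inclusion $\Om\subset\overline\Om$ is a homotopy equivalence. A nonzero class of $H_k(\Om)$ has a compactly supported representative. Hence a fine triangulation $L$ of $\overline\Om$ has a subcomplex $K\subset\Om$ carrying a simplicial $k$-cycle $z$ that does not bound in $L$. As $\Z_2$ is a field, there is a simplicial $k$-cocycle $\xi$ on $L$ with
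$$
\xi(z)=1 .
$$
We apply Section \ref{est} to this $K$.

Order the vertices of $L$. Call a singular simplex \emph{monotone} if it is an affine map onto a simplex of $L$ that sends vertices to vertices in weakly increasing order. The $p$-tuples of monotone simplices of equal dimension form the product triangulation of $\overline\Om^{\,p}$. Permuting the factors respects this simplicial set. So the quotient $S_p$ is the realization of a finite simplicial set, whose simplices are the maps $\delta_{\alpha_1}+\dots+\delta_{\alpha_p}$ with $\alpha_i$ monotone. The formula
\begin{equation}\label{xi}
\xi_p(\delta_{\alpha_1}+\dots+\delta_{\alpha_p})=\xi(\alpha_1)+\dots+\xi(\alpha_p)
\end{equation}
defines a simplicial $k$-cocycle on $S_p$. Simplicial and singular cohomology agree, so we may extend it to a singular cocycle, also denoted by $\xi_p$.

Let $Y_p$ be the space of unordered $p$-tuples $y=\{(a_i,t_i)\}$ of points of $K\times[0,\tau]$, repetitions being allowed. Juxtaposition, written $\oplus$, makes $Y=\bigsqcup_{p\ge0}Y_p$ a commutative topological monoid. We have two continuous homomorphisms
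$$
\phi(y)=\sum_it_i\rho_{a_i}\in X,\qquad \pi(y)=\sum_i\delta_{a_i}\in S_p\subset\mathcal M\qquad(y\in Y_p).
$$

We recall the shuffle product. For $B\subset\{1,\dots,m\}$, let $e_B:\Delta^m\to\Delta^{|B|}$ be the affine map sending vertex $j$ to vertex $|B\cap[1,j]|$, for $0\le j\le m$. A \emph{labelled partition} is a partition of $\{1,\dots,m\}$ into blocks $B$, each labelled by a singular $|B|$-simplex $\alpha_B$ of $Y$. It defines the $m$-simplex
$$
\bigoplus_B\alpha_B\circ e_B .
$$
The product $\alpha\cdot\alpha'$ of two simplices is the sum of the simplices defined by all partitions into a first block labelled $\alpha$ and a second labelled $\alpha'$. This is the usual cross product followed by $\oplus$, and it is defined in the same way in $X$. It is associative and commutative on normalized chains, $\partial$ is a derivation for it, and $\phi_\#$ is multiplicative.

Let $w$ be the prism $z\times[0,\tau]$ in $Y_1$. It is the sum, over the simplices $\alpha=[v_0,\dots,v_k]$ of $z$ and over $0\le i\le k$, of
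$$
[(v_0,0),\dots,(v_i,0),(v_i,\tau),\dots,(v_k,\tau)].
$$
The front $k$-face of this simplex has a degenerate projection to $K$ unless $i=k$. Hence
\begin{equation}\label{prism}
\partial w=z\times\{0\}+z\times\{\tau\},\qquad
\ell:=\pi^\#\xi_1\cap w=\sum_{\alpha\text{ in }z}\xi(\alpha)\,\{v_k(\alpha)\}\times[0,\tau].
\end{equation}

Define the chain $\gamma_p$ in $Y_p$ as the sum over all partitions of $\{1,\dots,p(k+1)\}$ into $p$ \emph{unordered} blocks of size $k+1$, labelled in all possible ways by simplices of $w$. Thus $\gamma_0$ is the point $Y_0$ and $\gamma_1=w$. For a chain $v$ in $Y_1$, the product $v\cdot\gamma_{p-1}$ is the sum over the partitions with one marked block labelled by a simplex of $v$ and $p-1$ unordered blocks labelled by simplices of $w$.

\begin{lem}\label{divided}
For $p\ge1$ we have
$$
\partial\gamma_p=\partial w\cdot\gamma_{p-1},\qquad \pi^\#\xi_p\cap\gamma_p=\ell\cdot\gamma_{p-1}.
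$$
\end{lem}

\begin{proof}
Let $m=p(k+1)$, and consider the $j$-th face of a term of $\gamma_p$. If $0<j<m$ and $j,j+1$ lie in different blocks, exchanging $j$ and $j+1$ gives a labelled partition with the same $j$-th face. It is a different partition, because blocks have $k+1\ge2$ elements. So these faces cancel in pairs.

In the remaining cases, let $B$ be the block containing $1$ if $j=0$, containing $m$ if $j=m$, and containing $j$ and $j+1$ otherwise. The face is obtained by deleting from $B$ the element $1$, $m$ or $j$ respectively, renumbering, and replacing $\alpha_B$ by its $l$-th face, where $l=|B\cap[1,j]|$. Mark the shortened block. Each term of $\partial w\cdot\gamma_{p-1}$ arises exactly once in this way. Indeed, to undo the operation one adds to the marked block a new initial element of the whole set if $l=0$, adds a new final element if $l=k+1$, and doubles its $l$-th element otherwise. This proves the first identity.

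By \eqref{xi}, the value of $\pi^\#\xi_p$ on the front $k$-face of a term of $\gamma_p$ is a sum of contributions of the blocks. The map $e_B$ is degenerate on that face unless $\{1,\dots,k\}\subset B$. If this inclusion holds, the contribution of $B$ is the value of $\pi^\#\xi_1$ on the front $k$-face of $\alpha_B$. The back face of the term is then obtained by deleting $1,\dots,k$ from $B$ and replacing $\alpha_B$ by its last edge. Marking the shortened block, we obtain each term of $(\pi^\#\xi_1\cap w)\cdot\gamma_{p-1}$ exactly once.
\end{proof}

From now on we assume that $(P)$ has no solution, and choose the parameters in the following order.
\begin{enumerate}
\item Take $p_0$ from Proposition \ref{energy}.
\item A finite CW complex is an absolute neighborhood retract. So there is $\eta>0$ such that, for $1\le p\le p_0$, the set $N_p=\{\mu\in\mathcal M:\dist(\mu,S_p)<\eta\}$ admits a retraction $R_p:N_p\to S_p$.
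\item By Lemma \ref{defor}(ii), take $\e\le m_0$ with $W_p\subset U_p\cup N_p$ for $1\le p\le p_0$.
\item Take $\la$ as in Proposition \ref{energy} for these $\e$ and $\eta$.
\end{enumerate}
For $0\le p\le p_0$, Proposition \ref{energy}(i) shows that $\phi(Y_p)\subset W_p$, and that for $y\in Y_p$
\begin{equation}\label{ends}
\phi(y)\in W_{p-1}\ \text{ if some }t_i=0,\qquad \phi(y)\in W_{p-2}\ \text{ if some }t_i=\tau .
\end{equation}
By Lemma \ref{divided} and \eqref{prism}, $\omega_p=\phi_\#\gamma_p$ is therefore a cycle of $W_p$ relative to $W_{p-1}$. Note that $\omega_0$ is the point $0\in X$.

\begin{pro}\label{step}
Let $1\le p\le p_0$. If $\omega_p$ is zero in $H_*(W_p,U_p)$, then $\omega_{p-1}$ is zero in $H_*(W_{p-1},W_{p-2})$.
\end{pro}

\begin{proof}
Consider the open sets
$$
N=N_p\cap W_p,\qquad A=Y_p\cap\phi^{-1}(U_p),\qquad O=\{y\in Y_p:\|\phi(y)-\pi(y)\|_*<\eta\}.
$$
We have $W_p=U_p\cup N$. If $y\in Y_p\setminus A$, then $J(\phi(y))\ge J(T\phi(y))\ge p$, so $y\in O$ by Proposition \ref{energy}(ii). Thus $Y_p=A\cup O$, and excision gives
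$$
H_*(O,O\cap A)\cong H_*(Y_p,A),\qquad H_*(N,N\cap U_p)\cong H_*(W_p,U_p).
$$
Let $\zeta\in H_*(O,O\cap A)$ correspond to $\gamma_p$. The map $\phi$ sends $(O,O\cap A)$ to $(N,N\cap U_p)$, and $\phi_*\zeta=0$ by hypothesis. For $y\in O$ the segment from $\phi(y)$ to $\pi(y)$ lies in $N_p$. Hence $R_p\circ\phi$ is homotopic to $\pi$ on $O$, and naturality of the cap product yields
$$
\phi_*\bigl(\pi^*[\xi_p]\cap\zeta\bigr)=R_p^*[\xi_p]\cap\phi_*\zeta=0 .
$$
By Lemma \ref{divided}, this says that $\phi_\#(\ell\cdot\gamma_{p-1})$ is zero in $H_*(W_p,U_p)$. Its boundary $b$ therefore bounds in $U_p$.

Using Lemma \ref{divided} again,
$$
b=\phi_\#(\partial\ell)\cdot\omega_{p-1}+\phi_\#\ell\cdot\phi_\#(\partial w)\cdot\omega_{p-2},
$$
where the second term is absent if $p=1$. By \eqref{prism}, each of $\partial\ell$ and $\partial w$ has a part at $t=0$ and a part at $t=\tau$. The parts at $t=\tau$ contribute chains in $W_{p-2}$, by \eqref{ends}. Since $\phi(a,0)=0$, the part of $\partial\ell$ at $t=0$ contributes $\xi(z)\,\omega_{p-1}=\omega_{p-1}$. The part of $\partial w$ at $t=0$ contributes nothing, because it is mapped to constant simplices of dimension $k\ge1$, which are degenerate. Thus
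$$
b=\omega_{p-1}+(\text{a chain in }W_{p-2}).
$$
In particular $b$ is a cycle of $W_{p-1}$. By Lemma \ref{defor}(i) it bounds in $W_{p-1}$, and the claim follows.
\end{proof}

\noindent{\bf End of the proof of Theorem \ref{main}.}
By Proposition \ref{energy}(iii), the chain $\omega_{p_0}$ lies in $U_{p_0}$, so it is zero in $H_*(W_{p_0},U_{p_0})$. Since $W_{p-2}\subset U_{p-1}$, we can apply Proposition \ref{step} for $p=p_0,p_0-1,\dots,1$ in turn. We find that $\omega_0$ is zero in $H_0(W_0,W_{-1})$. In other words, a path in $W_0$ joins $0$ to a point where $J<0$. By \eqref{pass}, this path meets $\{\int\s=m_0\}$, where $J\ge m_0\ge\e$. This contradicts the definition of $W_0$. Hence $(P)$ has a solution.\qed

\section{Appendix}

\begin{lem}\label{green}
For every compact $K'\subset\Om$ there are $c_0,C>0$ such that $G\ge c_0$ and $G(x,y)\ge\Gamma(x-y)-C$ on $K'\times K'$.
\end{lem}

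\begin{proof}
Since $\Om$ is connected, $g_\Om$ has a positive lower bound on compact subsets of $\Om\times\Om$. This gives the first estimate. Write $g=g_{\R^n}$. By the maximum principle, $0\le g-g_\Om\le C$ on $K'\times\Om$. So for $x,y\in K'$,
$$
\Gamma(x-y)-G(x,y)\le C\int_\Om\bigl(g(x,z)+g(z,y)\bigr)dz+\kappa\int_{\R^n\setminus\Om}g(x,z)g(z,y)\,dz\le C.\qedhere
$$
\end{proof}

The next lemma combines the regularity argument of Brezis and Kato \cite{BK} with an identity of Rellich--Pohozaev type.

\begin{lem}\label{limit}
Let $D$ be $\Om$ or $\R^n_+=\{x_n>0\}$. Suppose that $U\in L^q(D)$ is nonnegative and nonzero, and that $U=G_D(U^{q-1})$. Then $D=\Om$, and $\kappa^{1/(q-2)}U$ is a classical solution of $(P)$.
\end{lem}

\begin{proof}
Let $q\le s<\infty$. For $M>0$ write
$$
U=G_D(VU)+G_D\bigl(U^{q-1}\mathbf 1_{\{U\le M\}}\bigr),\qquad V=U^{q-2}\mathbf 1_{\{U>M\}} .
$$
The last term belongs to $L^q\cap L^s$ by HLS, since $U^{q-1}\mathbf 1_{\{U\le M\}}\in L^r\cap L^\infty$. Also $\|V\|_{n/4}\to0$ as $M\to\infty$. By HLS and H\"older's inequality, $v\mapsto G_D(Vv)$ has norm at most $1/2$ on both $L^q$ and $L^s$ when $M$ is large. The Neumann series then gives $U\in L^s$. Thus $F=U^{q-1}\in L^s$ for all $s\in[r,\infty)$.

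If $D=\Om$, the $L^s$ and Schauder estimates for the Dirichlet Laplacian, applied to each factor of $G$, give $U\in C^4(\overline\Om)$ with $\Delta^2U=\kappa U^{q-1}$ in $\Om$ and $U=\Delta U=0$ on $\partial\Om$. Moreover $U>0$ because $G>0$.

If $D=\R^n_+$, odd reflection gives $G_D(x,y)=\Gamma(x-y)-\Gamma(x-\bar y)$, where $\bar y$ is the mirror image of $y$. By the integrability of $F$, the function $U$ is $C^1$ up to $\partial D$, vanishes there, and can be differentiated under the integral. Since $F\in L^{2n/(n+3)}$, HLS gives $\iint|x-y|^{3-n}F(x)F(y)<\infty$. So $U^q$ and $\partial_n(U^q)=qF\partial_nU$ are integrable, and
$$
0=\int_DF\,\partial_nU=\iint_{D\times D}\bigl(\partial_n\Gamma(x-y)-\partial_n\Gamma(x-\bar y)\bigr)F(x)F(y)\,dx\,dy .
$$
The first kernel is antisymmetric and contributes zero. The second satisfies $-\partial_n\Gamma(x-\bar y)>0$. Hence $F=0$, a contradiction.
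\end{proof}

\begin{lem}\label{extract}
Assume that $(P)$ has no solution. Let $(\s_j)$ satisfy \eqref{almost} and $\liminf\int\s_j>0$. Then, along a subsequence, there are $\s'_j\le\s_j$ satisfying \eqref{almost} and a point $a\in\overline\Om$ such that $\s_j-\s_j'\to\delta_a$ in $\mathcal M$.
\end{lem}

\begin{proof}
We pass to subsequences freely. Let $f_j=\s_j^\theta$, extended by zero. Then $(f_j)$ is bounded in $L^r$, $f_j^{r-1}-Gf_j\to0$ in $L^q$, and $\|Gf_j\|_q\ge c>0$.

\emph{Step 1: choice of a ball.} For $f\ge0$ let $[f]=\sup_{x,R}R^{(4-n)/2}\int_{B(x,R)}f$, and let $Mf$ be the maximal function. Summing over dyadic annuli inside and outside $B(x,R)$, as in \cite{He}, gives
$$
\Gamma*f(x)\le C\bigl(R^4Mf(x)+R^{(4-n)/2}[f]\bigr).
$$
Optimizing in $R$ gives $\Gamma*f\le C(Mf)^{r-1}[f]^{2-r}$. Since $(r-1)q=r$, the maximal theorem yields $\|\Gamma*f\|_q\le C\|f\|_r^{r-1}[f]^{2-r}$. Hence $[f_j]\ge c$, and there are $x_j\in\Om$ and $R_j>0$ with
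$$
\int_{B(x_j,R_j)}f_j\ge cR_j^{(n-4)/2}.
$$
We may assume that one of three cases occurs.
\begin{itemize}
\item[(a)] $R_j\ge c$. Put $D=\Om$, and let $\Phi_j$ be the identity.
\item[(b)] $R_j\to0$ and $\dist(x_j,\partial\Om)/R_j\to\infty$. Put $D=\R^n$ and $\Phi_j(x)=x_j+R_jx$.
\item[(c)] $R_j\to0$ and $\dist(x_j,\partial\Om)\le CR_j$. Enlarging $R_j$ by a fixed factor, we may take $x_j\in\partial\Om$. Put $D=\R^n_+$ and $\Phi_j(x)=x_j+R_jO_jx$, where the rotation $O_j$ sends the last basis vector $e_n$ to the inner normal at $x_j$.
\end{itemize}
Let $\Om_j=\Phi_j^{-1}(\Om)$, $G_j=G_{\Om_j}$ and $\tilde f_j=|\det\Phi_j'|^\theta f_j\circ\Phi_j$. By scale invariance, $\|\tilde f_j\|_r=\|f_j\|_r$ and
\begin{equation}\label{resc}
\tilde f_j^{\,r-1}-G_j\tilde f_j\to0\quad\text{in }L^q(\R^n).
\end{equation}
The integral of $\tilde f_j$ over a fixed ball is bounded below. So $\tilde f_j\rightharpoonup F$ in $L^r(\R^n)$, with $F\ge0$ and $F\ne0$.

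\emph{Step 2: the limit is a bubble.} We have $g_{\Om_j}(x,y)\to g_D(x,y)$ for $x\ne y$ off $\partial D$. This is trivial in case (a). In case (b), $\Om_j$ contains balls centered at $0$ with radii tending to infinity. In case (c), the smoothness of $\partial\Om$ gives
$$
B(b_je_n,b_j)\subset\Om_j\subset\R^n\setminus\overline B(-b_je_n,b_j),\qquad b_j\to\infty,
$$
and the explicit Green's functions of these two domains both converge to $g_D$. In (b) and (c) the claim follows because $g_D$ is monotone in $D$. By dominated convergence, $G_j(x,y)\to G_D(x,y)$ for the same $x,y$.

Split the kernels at $|x-y|=\delta$. Since $\Gamma\in L^q(\{|x|>\delta\})$, the far part of $G_j(x,\cdot)$ converges in $L^q$ for a.e.\ $x$. So the far part of $G_j\tilde f_j$ converges a.e.\ to that of $G_DF$. The near parts have $L^r$ norm at most $C\delta^4$, by Young's inequality. Thus $G_j\tilde f_j\to G_DF$ locally in measure.

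By \eqref{resc}, a subsequence of $\tilde f_j$ converges a.e.\ to $(G_DF)^{q-1}$, and this limit must be the weak limit $F$. So $U=F^{r-1}$ solves $U=G_D(U^{q-1})$. Lemma \ref{limit} excludes cases (a) and (c). Hence $D=\R^n$, and the classification gives $\int F^r=1$.

\emph{Step 3: removing the bubble.} Let $F_j=\min(\tilde f_j,F)$ and $v_j=\tilde f_j-F_j$. Then $F_j\to F$ in $L^r$ and $v_j\to0$ a.e. Since $1<r<2$,
$$
0\le F_j^{r-1}+v_j^{r-1}-\tilde f_j^{\,r-1}\le\min(F,v_j)^{r-1},\qquad
0\le\tilde f_j^{\,r}-F_j^r-v_j^r\le rFv_j^{r-1}.
$$
The first bound tends to $0$ in $L^q$ by dominated convergence. The second tends to $0$ in $L^1$, because $v_j^{r-1}\rightharpoonup0$ in $L^q$. By HLS and dominated convergence, $G_jF_j\to\Gamma*F=F^{r-1}$ in $L^q$. Together with \eqref{resc}, these facts give
$$
v_j^{r-1}-G_jv_j\to0\ \text{ in }L^q,\qquad \tilde f_j^{\,r}-v_j^r\to F^r\ \text{ in }L^1 .
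$$
Set $\s_j'=R_j^{-n}v_j^r\circ\Phi_j^{-1}$ and $a=\lim x_j$. The first limit is \eqref{almost} for $(\s_j')$. The second, with $R_j\to0$ and $\int F^r=1$, gives $\s_j-\s_j'\to\delta_a$.
\end{proof}

\end{document}
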